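# Thermal rounding exponent of an elastic string at arbitrary disorder strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the Langevin dynamics of an elastic string driven through a two-dimensional Gaussian random potential. For pinning forces of Hölder index $1<H\le2$, and at any disorder strength, we prove that a small temperature $T$ acts on the velocity as an extra force $T^{H/(1+H)}$, up to subpolynomial factors. The result is a pair of inequalities that holds sample by sample, for sizes up to any power of $1/T$. It converts the zero-temperature law $V\sim(F-F_c)^\beta$ into the thermal rounding exponent $\psi=\beta H/(1+H)$. The case $H=2$, which includes three times differentiable potentials, gives $\psi=2\beta/3$. The proof treats collective pinning directly and establishes the localization of the soft modes on which this relation rests.

## I. Introduction

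Domain walls, charge density waves and vortex lines are commonly described as elastic objects in a quenched random potential. At zero temperature such an object slides only when the drive exceeds a critical force $F_c$. Just above it, the velocity follows $V\sim(F-F_c)^\beta$ and the correlation length follows $\xi\sim(F-F_c)^{-\nu}$. For a string with short-range elasticity, large simulations give $\beta=0.245\pm0.006$ [1].

Thermal noise removes the threshold. The remaining velocity at $F_c$ is written $V\sim T^\psi$, and $\psi$ enters the interpretation of experiments on thin magnetic films [2]. Bustingorry, Kolton and Giamarchi measured $\psi=0.15\pm0.01$ for the string [3]. They then showed numerically that this value describes several observables at several disorder strengths [4], while noting that neither an analytical estimate nor a proof of power-law rounding was available. Other simulations gave $0.16$ [5] and, in different models, $0.2$ [6] and $0.24$ [7].

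The closest theoretical work is that of Middleton [8]. Building on Fisher's mean-field analysis [9], he argued that localized modes hop over barriers of order $(F_c-F)^\alpha$, so that $\psi=\beta/\alpha$, with $\alpha=3/2$ for smooth potentials. The argument is heuristic, and its conclusion is not automatic. A renormalization group treatment finds a barrier linear in $F_c-F$ [10]. In a washboard potential, where the soft mode is extended, the string has $\alpha=5/4$ [11]. Logarithmic corrections have been found in that model and in a model of narrow traps [11,12]. Localization of the soft mode in a random medium has been observed numerically [13].

Our purpose is to derive $\psi/\beta$ from the equation of motion. We prove Middleton's relation for a class of Gaussian potentials with no condition on their strength, and show that the ratio varies continuously with their regularity.

## II. Model system and notation

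As in Ref. [4], the string has $L$ sites with continuous displacements $u_i$, and the sample is periodic in both directions, with transverse period $M$. With unit friction and stiffness,

$$\partial_tu_i=\Delta u_i+f_i(u_i)+F+\eta_i(t),\tag{1}$$

where $\Delta u_i=u_{i+1}+u_{i-1}-2u_i$ and $\langle\eta_i(t)\eta_j(t')\rangle=2T\delta_{ij}\delta(t-t')$. The pinning forces $f_i=-U_i'$ are independent centered Gaussian processes with

$$\overline{f_i(x)f_i(x')}=\frac1M\sum_{k\in2\pi\mathbb Z/M,\ k\ne0}S(k)\,e^{\mathrm ik(x-x')}.\tag{2}$$

The spectrum is even. For some $1<H\le2$ and arbitrary constants $S_\pm>0$, it satisfies

$$S(k)\le\frac{S_+}{(1+|k|)^{1+2H}}\ \text{ for all }k,\qquad S(k)\ge\frac{S_-}{|k|^{1+2H}\ln^3|k|}\ \text{ for large }|k|.\tag{3}$$

An example with $H=2$ is $S(k)=R_0^2k^2(1+k^2)^{-7/2}\ln^{-3}(2+k^2)$. For any strength $R_0>0$ it defines a random-bond potential with short-range correlations and three continuous derivatives.

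The velocity of a sample is $V(F,T)=\lim_{t\to\infty}\langle u_i(t)\rangle/t$. Its critical force $F_c$ is the largest force admitting a static solution at $T=0$. We use two standard facts [14]:

* *No passing.* Ordered solutions driven by the same noise stay ordered. This remains true if the upper one has a larger drift.
* *Sliding state.* For $F>F_c$ and $T=0$ there is a solution $W(s)$, $s\in\mathbb R$, with $\partial_sW_i\ge0$, which advances by $M$ in each period $M/V(F,0)$.

Fix any $\kappa\ge1$. We set

$$\Lambda=\ln(1/T),\quad \ell=T^{1/(1+H)},\quad r=\Lambda^5\ell,\quad K=\Lambda^2,\quad \lambda(\rho)=K\rho^{H-1},\tag{4}$$

and consider sizes $\Lambda^2\le L,M\le T^{-\kappa}$. Constants $c,C$ depend only on $S$ and $\kappa$, and $T$ is small in terms of them. We write $a\lesssim b$ for $a\le\Lambda^Cb$. Let $n=\lceil c_0\Lambda\rceil$, with $c_0$ fixed in Sec. IV C. An interval of sites is *short* if it has at most $2n+1$ sites.

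Vector norms are Euclidean, and $\wedge,\vee$ are the componentwise minimum and maximum. Matrix inequalities refer to quadratic forms, and $A_I$ is the restriction of a matrix $A$ to a set of sites $I$.

An event is *negligible* if its probability is smaller than every power of $T$. A centered Gaussian variable exceeds $\Lambda$ standard deviations with negligible probability. The linear Langevin equations below have coefficients and durations bounded by powers of $1/T$. A fine time grid therefore makes this bound uniform over their sites and times.

Equation (3) bounds the variance of $f_i'(x)-f_i'(x+\rho)$ by $C\rho^{2H-2}\ln(e/\rho)$ for $\rho\le1$. Dudley's bound and Gaussian concentration [15] then give, outside a negligible set of samples,

$$|f_i|,|f_i'|\le\Lambda,\qquad |f_i'(x)-f_i'(x')|\le\lambda(\rho)\quad\text{if }|x-x'|\le\rho,\ \rho\ge T.\tag{5}$$

Summing Eq. (1) over sites gives $0\le F_c\le\Lambda$. For $F_c<F\le F_c+1$ it also gives

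$$0\le\partial_sW_i\le LK,\qquad |W_{i+1}-W_i|\le2LK.\tag{6}$$

## III. Velocity at the critical force

In this section we state the result and extract the exponent. Define

$$\delta_\pm=\Lambda^{\pm13}\,T^{H/(1+H)},\qquad \Gamma=e^{(\ln\Lambda)^3}=T^{-o(1)}.$$

**Theorem.** *Assume Eq. (3), and let $T$ be small enough and $\Lambda^2\le L,M\le T^{-\kappa}$. With probability at least $1-T$ over the sample, every $F\in(F_c,F_c+1]$ satisfies*

$$V(F-\delta_+,T)\le2\,V(F,0)+T^{10},\tag{7}$$

$$V(F-\delta_-,T)\ge\Gamma^{-1}V(F,0)-T^{10}.\tag{8}$$

No scaling hypothesis enters this statement. At the sample critical force it reads

$$\Gamma^{-1}V(F_c+\delta_-,0)-T^{10}\le V(F_c,T)\le2V(F_c+\delta_+,0)+T^{10}.\tag{9}$$

Since $\kappa$ is arbitrary, the samples may be far larger than the correlation length $\delta_-^{-\nu}$. Suppose they obey the zero-temperature law $V(F_c+\delta_\pm,0)=\delta_\pm^{\beta+o(1)}$ in probability, with $\beta\le10$. Then Eq. (9) shows that $\ln V(F_c,T)/\ln T$ converges in probability to

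$$\boxed{\ \psi=\frac{H}{1+H}\,\beta\ }\tag{10}$$

The ratio $\psi/\beta$ is independent of the disorder strength, but takes every value in $(1/2,2/3]$ as $H$ varies. Hence $\psi$ and $\beta$ cannot both be universal among short-range random-bond potentials. For $H=2$, the value of $\beta$ in Ref. [1] gives $\psi=0.163\pm0.004$.

For orientation, the force departs from its tangent by about $x^H$ over a distance $x$. An energy $T$ then corresponds to a distance $\ell$ and a force $\ell^H$, as for one particle at a force minimum of order $H$ [11,12]. The following sections show that the interacting string has the same scales.

## IV. Analysis of the sliding state

Here we establish four zero-temperature properties. They hold simultaneously for all $F\in(F_c,F_c+1]$ and all configurations $W^0=W(s_0)$ of the sliding state. Write

$$p=\partial_sW(s_0)\ge0,\qquad A=\Delta+\operatorname{diag}f_i'(W_i^0).$$

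Let $E(u)=\sum_i[\tfrac12(u_{i+1}-u_i)^2+U_i(u_i)-Fu_i]$. The energy of a lag $w$ is $\mathcal E(w)=E(W^0-w)-E(W^0)$. Its gradient is the force at $W^0-w$:

$$\nabla\mathcal E(w)=p-Aw+N(w).\tag{11}$$

Here $N_i$ depends only on $w_i$ and vanishes at $0$. By Eq. (5), it has Lipschitz constant $\lambda(\rho)$ on $|w_i|\le\rho$.

### A. Energy behind the string

Let $D(\sigma)=W^0-W(s_0-\sigma)$ for $\sigma\ge0$.

**Property A.** *For every $w$, the function $\mathcal E(w\wedge D(\sigma))$ is nondecreasing in $\sigma$. It runs from $\mathcal E(w\wedge0)$ to $\mathcal E(w)$.*

*Proof.* The configuration $W^0-w\wedge D(\sigma)$ lies ahead of $W(s_0-\sigma)$ and coincides with it at each site that moves with $\sigma$. The force on such a site is therefore at least $\partial_sW_i(s_0-\sigma)\ge0$. Differentiating in $\sigma$ gives the claim. ∎

In particular $\mathcal E(w)\ge0$ for $w\ge0$. Taking $w=\rho\phi$, with $\phi\ge0$, $|\phi|=1$ and $\rho\ge T$, we obtain

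$$\phi\cdot A\phi\le2\,p\cdot\phi/\rho+\lambda(\rho).\tag{12}$$

Suppose $p_i\le q$ on a short interval $I$, with $q\ge T$. The top eigenvector of $A_I$ is nonnegative, so the choice $\rho=q^{1/H}$ gives

$$A_I\le2Kq^{1-1/H}\le\tfrac12\mu(q),\qquad \mu(q):=\Lambda^5q^{1-1/H}.\tag{13}$$

### B. Absence of flat valleys

**Property B.** *Outside a negligible set of samples, if $w\in[0,1]^I$ is supported in a short interval $I$ and $\mathcal E(w)\le\Lambda^2T$, then $\max_jw_j\le r/8$.*

*Proof.* Let $\mathcal E_j(x)$ be the minimum of $\mathcal E$ over $[0,1]^I$ with the $j$th coordinate fixed at $x$. If the property fails at $j$, the path of Property A gives $0\le\mathcal E_j\le\Lambda^2T$ on all of $[0,r/8]$.

Besides the disorder, $\mathcal E_j$ depends only on $F$ and on the values of $W^0$ in and next to $I$. Rounding these data to a grid of mesh $T^2$ changes it by less than $T$. By periodicity and Eq. (6), there are $e^{O(\Lambda^2)}$ choices of $I$, $j$ and rounded data. For each fixed choice, $\mathcal E_j(x)$ equals $U_j(W_j^0-x)-U_j(W_j^0)$ plus a function independent of $U_j$.

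Choose $a\in[\Lambda^2\ell,2\Lambda^2\ell]$ with $M/a$ an integer. There are at least $\Lambda^3/17$ multiples $la$ in $(0,r/8]$. Keeping only $2\pi/a\le k<4\pi/a$ in the spectrum and using the discrete Parseval identity gives

$$\operatorname{Var}\sum_lc_l\big[U_j(W_j^0-la)-U_j(W_j^0)\big]\ge c\,a^{2+2H}\Lambda^{-3}\sum_lc_l^2\ge c\,\Lambda^5T^2\sum_lc_l^2.$$

This bounds the joint Gaussian density. The probability that $|\mathcal E_j(la)|\le2\Lambda^2T$ for all $l$ is at most $(C\Lambda^{-1/2})^{\Lambda^3/17}$, which stays negligible after summing over the choices. ∎

### C. Localization

**Property C.** *For $c_0$ large, the following holds outside a set of samples of probability $T^2$. If $I$ is an interval of $n$ sites on which $p_i\le q$, with $q\ge T$, then*

$$\det(\mu(q)-A_I)\ge T^{-10}.\tag{14}$$

The inverse of this determinant is the end-to-end Green function, so Eq. (14) expresses localization. The proof is a smoothed count of nearly stable equilibria, related to the Kac–Rice count of Ref. [16].

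*Proof.* If $\mu(q)\ge4$, the determinant is at least $2^n$ by Eq. (13). Assume $\mu(q)<4$, and label $I=\{1,\dots,n\}$. With $\gamma_\sigma$ the centered Gaussian density of variance $\sigma^2$, define

$$Z_\sigma=\int dF'\,dx_0\cdots dx_{n+1}\prod_{i=1}^n\gamma_\sigma\big(\Delta x_i+f_i(x_i)+F'\big)\,\mathbf 1[f_i'(x_i)\le3].$$

The integration is restricted by $|F'|\le2K$, $-1\le x_0\le M+1$ and $|x_1-x_0|\le3LK$.

However weak the disorder, $\operatorname{Prob}(f_i'(x)\le3)\le e^{-c}$ for some $c>0$. Integrate over $x_{n+1}$, average over $f_n$, integrate over $x_n$, and continue. This gives $\overline{Z_\sigma}\le T^{-2\kappa-1}e^{-cn}$. By Markov's inequality, with probability at least $1-T^2$,

$$Z_\sigma\le T^{-3\kappa-4}e^{-cn}\tag{15}$$

for every $I$ and every power of two $\sigma\in[T,2\Lambda^4]$.

We now bound $Z_\sigma$ from below using $W^0$, shifted by a multiple of $M$. Put $\rho=q^{1/H}$, choose such a $\sigma$ in $[\Lambda^4q,2\Lambda^4q]$, and set $m=\sigma/\rho$. Restrict $F',x_0,x_{n+1}$ to within $T^2$ of $F,W_0^0,W_{n+1}^0$. On $I$ write $x=W^0-w$, and require

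$$Q(w):=|A_Iw|^2/\sigma^2+|w|^2/\rho^2\le2n.$$

In this region all indicators equal one, by Eqs. (5) and (13) and $\mu(q)<4$. The arguments of $\gamma_\sigma$ form the vector $-A_Iw$ plus an error of norm at most $3nKq\le\sigma/\sqrt n$. The integrand is therefore at least $e^{-2}(2\pi\sigma^2)^{-n/2}e^{-Q/2}$. The region $Q\le2n$ carries at least half of this Gaussian integral, so

$$Z_\sigma\ge T^7\det(A_I^2+m^2)^{-1/2}.$$

Each eigenvalue $\epsilon$ of $-A_I$ is at least $-m$. Hence $\sqrt{\epsilon^2+m^2}\le\epsilon+3m\le\epsilon+\mu(q)$. With Eq. (15) we get $\det(\mu(q)-A_I)\ge T^{3\kappa+11}e^{cn}$, and a large $c_0$ gives Eq. (14). ∎

### D. Number of soft modes

**Property D.** *Let $I$ be short, with $A_I\le\mu/2$ and $0<\mu\le\omega\lesssim\ell^{H-1}$. There is a set $J\subset I$ with $|J|\le C\ln\Lambda$ such that*

$$-A_{I\setminus J}\ge\omega,\qquad \det(\mu-A_I)\le(6n\omega)^{|J|}\det(\mu-A_{I\setminus J}).\tag{16}$$

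*In particular, $-A_I$ has at most $C\ln\Lambda$ eigenvalues below $\omega$.*

*Proof.* Start with $J$ empty. While $-A_{I\setminus J}$ has an eigenvalue below $\omega$, take a normalized eigenvector $\phi$ supported on one component. Add to $J$ a site $i$ maximizing $|\phi_i|$, so that $\phi_i^2\ge1/3n$. This multiplies the determinant by $(\mu-A_{I\setminus J})^{-1}_{ii}\ge1/(6n\omega)$, which proves Eq. (16).

Suppose an earlier point $i'$ of $J$ borders that component. At the site next to $i'$, the value of $|\phi|$ equals

$$|((\mu-A_I)\phi)_{i'}|\le\big[\|\mu-A_I\|\;\phi\cdot(\mu-A_I)\phi\big]^{1/2}\le2\sqrt{K\omega}.$$

The eigenvalue recursion allows growth by at most a factor $K$ per site. Since $\omega$ is bounded by a positive power of $T$, reaching $(3n)^{-1/2}$ requires $|i-i'|\ge c\Lambda/\ln\Lambda$. This spacing bounds $|J|$. The last statement follows by interlacing. ∎

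From now on the sample satisfies Eq. (5) and Properties B and C, and all probabilities refer to the thermal noise.

## V. Upper bound on the velocity

We first reduce both inequalities to a finite time. For the solution starting at $u=0$, no passing and periodicity make $\langle\max_iu_i(t)\rangle+M$ subadditive and $\langle\min_iu_i(t)\rangle-M$ superadditive. Thus $Vt$ lies between them. Duhamel's formula gives $\langle\max_iu_i(t)^2\rangle^{1/2}\le2Kt$ for $t\ge L$, so negligible events contribute negligibly to $V$.

Shift $W$ so that $|W_i(0)|\le L^2K+M$, and let $t_1=T^{-2\kappa-14}$. Changing each initial coordinate by at most $T^{-2\kappa-3}$ changes $u(t_1)/t_1$ by $O(T^{11})$. It therefore suffices to prove, from such an initial condition and outside a negligible event,

$$u(t_1)\le W(2t_1)+1\ \text{ for Eq. (7)},\qquad u(t_1)\ge W(t_1/\Gamma)-1\ \text{ for Eq. (8)}.$$

For the first bound, evaluate $p(t)$ and $A(t)$ at $W(2t)$, and let $\lambda=\lambda(r)$. Starting from zero, solve

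$$\partial_t\chi=(A-2\lambda-m)\chi+p,\qquad \partial_tv=(A-2\lambda-m)v+\eta,$$

where $m$ is the diagonal matrix $m_i=4LKr^{-2}(\chi_i-r/2)_+$. The first equation is deterministic, and the maximum principle gives $0\le\chi_i\le r$. The field $v$ is centered Gaussian.

Fix $j$ and $t$. Let $g(t')\ge0$ solve $-\partial_{t'}g=(A-2\lambda-m)g$, with $g(t)$ the unit vector at $j$. Then

$$\int_0^tp\cdot g\,dt'=\chi_j(t)\le r,\qquad \langle v_j(t)^2\rangle=2T\int_0^t|g|^2dt'.$$

Equation (12) gives $-\partial_{t'}|g|\le2p\cdot g/r-\lambda|g|$. Integrating, we find $|g(t')|+\lambda\int_{t'}^t|g|\le3$. Hence $\langle v_j^2\rangle\le18T/\lambda\le r^2\Lambda^{-11}$. Outside a negligible event, $|v_j|\le r/2$ at all sites up to time $t_1$.

Put $y=v-\chi$. Wherever $m_i>0$ we have $y_i\le0$, so the trajectory $W(2t)+y$ has drift at least $p+Ay-2\lambda y$. At the same configuration, Eq. (1) with force $F-\delta_+$ has drift $p+Ay+N(-y)-\delta_+$. Since $|y_i|\le2r$ and $\delta_+\ge8\lambda r$, the former is larger. No passing gives $u(t)\le W(2t)+2r$ when $u(0)=W(0)$. This proves Eq. (7).

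## VI. Lower bound: reduction to a short segment

We now drive the string with $F-\delta$, where $\delta=\delta_-$, and show that outside a negligible event

$$u(t)\ge W(t/\Gamma)-r\qquad\text{for }t\le t_1.\tag{17}$$

Start from a flat string at height $T^{-2\kappa-3}$. Since the pinning and driving forces are bounded, Eq. (17) then holds for $t\le2/T$. Take a time grid whose mesh is a high power of $T$, so that $u_i$ and $W_i$ move by less than $r/8$ per step. By induction and a union bound, it suffices to prove the following.

**Recovery step.** *Fix a site $j$ and a grid time $t\ge1/T$. Outside a negligible event, if Eq. (17) holds up to $t$, then $u_j(t)\ge W_j(t/\Gamma)-r/2$.*

We choose a reference configuration using only $W$. Let $s=t/\Gamma$ and $\tau_*=\Lambda^{-40}\ell^{1-H}$. Consider the windows $[s-\tau,s-\tau/2]$ with $\tau=\tau_*,\tau_*/2,\dots$, stopping once $LK\tau\le r/8$. There are $O(\Lambda)$ of them.

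* *Fast case:* $W_j$ advances by at least $r/\Lambda^2$ in some window. Take the smallest such $\tau$. Let $\mathcal T$ be a final part of that window in which the advance is exactly $r/\Lambda^2$.
* *Slow case:* there is no such window. Take $\tau=\tau_*$, and let $\mathcal T$ be its whole window.

In both cases $W_j(s)-W_j(s')\le r/4$ for $s'\in\mathcal T$. Put $s_1=s-\tau/2$ and

$$\Theta(s')=\sum_{|i-j|\le n}\frac{\partial_sW_i(s')}{W_i(s_1)-W_i(s')+r}.$$

Each term integrates to a logarithm, so $\int_{\mathcal T}(\Theta+1/\tau)\,ds'\le\Lambda^3$. Hence there is $s_0\in\mathcal T$ with

$$\Theta(s_0)+1/\tau\le\Lambda^5p_j/r\quad\text{(fast)},\qquad \Theta(s_0)\le2\Lambda^3/\tau_*\quad\text{(slow)}.\tag{18}$$

We use this $s_0$ to define $W^0$, $p$, $A$ and $\mathcal E$.

Call a site *advanced* if $W_i(s_1)-W_i^0\ge r$. The site $j$ is not advanced. Let $B$ be the largest interval in $[j-n,j+n]$ containing $j$ and no advanced site. An end of $B$ is *open* if it lies at $j\pm n$. On $B$ we have $p_i\le2r\Theta(s_0)\le q$, where

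$$q=2\Lambda^5p_j\quad\text{(fast)},\qquad q=4\Lambda^3r/\tau_*\quad\text{(slow)}.$$

In both cases $q\ge T$.

Let $w=W^0-u$. During the time $\Gamma\tau/2$ preceding $t$, Eq. (17) gives $w_i\le r$ everywhere and $w_i\le0$ at advanced sites. On $B$,

$$\partial_tw=A_Bw-p-N(w)+\delta+b-\eta.\tag{19}$$

The boundary force satisfies $b\le\bar b$, where $\bar b$ equals $r$ at open ends and zero elsewhere. The recovery step follows once we show $w_j(t)\le r/4$.

## VII. Short-time dynamics analysis

In the fast case the force on $j$ removes the lag before the noise or the nonlinearity matters. We use only the last stretch of time before $t$, of duration

$$t_2=\Lambda^2r/p_j\le\Lambda^7\tau\le\Lambda^{-33}\ell^{1-H}.$$

With $\mu=\mu(q)$ and $qt_2=2\Lambda^{12}\ell$, we have $\mu t_2=\Lambda^5[(qt_2)^{H-1}t_2]^{1/H}\le1$. Equation (13) then gives $\|e^{A_Bt'}\|\le2$ for $t'\le t_2$.

Let $R_1=\Lambda^8r$ and $\delta_1=2\lambda(R_1)R_1$, so that $\delta_1t_2\le2\Lambda^{-10}r$. Starting from $y_i=r$ at time $t-t_2$, solve the linear equation

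$$\partial_ty=A_By-p+\delta_1+\bar b-\eta.$$

The noise contributes a variance at most $8Tt_2\le\ell^2$ per site, hence $o(r)$ outside a negligible event. The term $p$ contributes at most $2\sqrt{3n}\,qt_2=o(R_1)$, and the other terms are nonnegative. Thus $y_i\ge-R_1$.

Whenever $w_i\ge y_i$, we therefore have $|w_i|\le R_1$ and $\delta-N_i(w)\le\delta_1$. Comparison with Eq. (19) gives $w\le y$.

Let $g(t')\ge0$ be the $j$th column of $e^{A_Bt'}$, and put $a=|g(t_2)|$. By symmetry, $g_j(t')=|g(t'/2)|^2\ge a^2/4$. The initial condition and the force $p$ together contribute to $y_j(t)$ at most

$$r\sqrt{3n}\,a-p_jt_2a^2/4\le3nr/\Lambda^2=o(r).$$

The source $\delta_1$ contributes at most $2\sqrt{3n}\,\delta_1t_2=o(r)$. For an open end, say $j'=j+n$, Cramer's rule and Property C give

$$\int_0^{t_2}g_{j'}\,dt'\le e\,(\mu-A_B)^{-1}_{jj'}=\frac{e\,(\mu-A_B)^{-1}_{jj}}{\det(\mu-A_{(j,j']})}\le\frac{6T^{10}}{\mu}=o(1).$$

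Hence $w_j(t)\le y_j(t)\le r/4$, as required.

## VIII. Thermal dynamics analysis

In the slow case the segment may have to cross a bottleneck by thermal diffusion, possibly in several soft directions at once. Now $q\lesssim\ell^H$. Set

$$R=\Lambda r,\qquad \lambda_0=\lambda(2R),\qquad \mu=\mu(q)+\lambda_0.$$

Then $\ell^{H-1}\le\mu\lesssim\ell^{H-1}$ and $A_B\le\mu/2$. Equation (14) remains valid with this larger $\mu$.

### A. Screening of the boundary

Suppose the right end is open. Apply Property D to $I=(j,j+n]$ with $\omega=2n\mu$. Each eigenvalue $\epsilon$ of $-A_{I\setminus J}$ obeys $(\epsilon+\mu)/(\epsilon-\lambda_0)\le1+2/(2n-1)$. Therefore

$$T^{-10}\le8\,(12n^2\mu)^{|J|}\prod_{I'}\det(-\lambda_0-A_{I'}),$$

where $I'$ runs over the at most $|J|+1$ components of $I\setminus J$.

We have $\mu r/\delta\lesssim1$ and $1\le r/\delta\le T^{-1}$. If every determinant in the product were at most $r/\delta$, the right side would be at most $T^{-1-o(1)}$. So some component $(i_0,i_1)$, with $i_0\ge j$, has determinant above $r/\delta$.

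Define $h_i=0$ for $i\le i_0$, and $h_i=\delta\det(-\lambda_0-A_{(i_0,i)})>0$ for $i_0<i\le i_1$. The empty determinant equals one. The determinant recursion shows that $(A+\lambda_0)h$ equals $\delta$ at $i_0$ and vanishes on $(i_0,i_1)$.

Shorten $B$ so that it ends just before the first site where $h_i\ge r$. Do the same on the left if that end is open, and add the two functions $h$. On the shortened interval, with $\bar b=r$ at the new ends, Eq. (19) still holds and

$$0\le h\le r,\qquad h_j=0,\qquad (A_B+\lambda_0)h+\bar b\le2\delta.\tag{20}$$

If neither end is open, take $h=0$.

### B. A reversible comparison process

Let $q_0=2\sqrt{3n}\,q$ and $\mu_1=4\mu+q_0^2/T\lesssim\ell^{H-1}$. For $y$ supported in $B$, define

$$\Phi(y)=\mathcal E(y)-3\delta\sum_iy_i+\frac{\mu_1}2\sum_i\operatorname{dist}(y_i,[0,r])^2.$$

Run $\partial_ty=-\nabla\Phi(y)-\eta$ during the time $\Gamma\tau_*/2$ preceding $t$, starting from $y_i=r$.

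While $|y|\le R$, its drift is $(A_B-\mu_1)y$ plus a vector of norm at most $q_0+\lambda_0R+\mu_1\sqrt{3n}\,r$. Since $A_B-\mu_1\le-7\mu_1/8$ and $\lambda_0\le\mu_1/4$, Duhamel's formula gives $|y|\le(2/7+o(1))R$ outside a negligible event. Thus $|y|\le R/2$ throughout.

We claim that $w\le y+h$. At a contact $w_i=y_i+h_i$ we have $y_i\le w_i\le r$, so the last term of $\Phi$ can only increase $y_i$. The drift of $w_i-y_i$ is then at most $[(A_B+\lambda_0)h+\bar b]_i-2\delta\le0$, which proves the claim. Since $h_j=0$, it remains to show $y_j(t)\le r/4$.

### C. Absence of barriers

In the ball $|y|\le R$ we have $3\delta\sum_i|y_i|\le T$. On the part of the ball where $y\le0$, the Hessian of $\Phi$ is at least $\mu_1/2$. There $\Phi$ is convex and $\Phi\ge-q_0^2/\mu_1\ge-T$.

From any $y$ in the ball, follow the path of Property A to $y\wedge0$, and then go straight to $0$. On the first part, neither $\mathcal E$ nor the last term of $\Phi$ increases. On the second, convexity bounds $\Phi$ by $\Phi(y\wedge0)+T$. Thus

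$$y\text{ is joined to }0\text{ by a path of nonincreasing norm on which }\Phi\le\Phi(y)+2T.\tag{21}$$

The elastic cross term between $y\vee0$ and $y\wedge0$ is nonnegative, so $\Phi(y)\ge\mathcal E(y\vee0)-2T$. With Property B, this gives in the ball

$$\Phi\ge-2T,\qquad \Phi(y)\ge(\Lambda^2-2)T\quad\text{if }y_j>r/8.\tag{22}$$

### D. Relaxation time

Write $\Phi=-\tfrac12y\cdot A_By+\Psi$. In the ball, $|\nabla\Psi|\le q_1:=q_0+2\mu_1R\lesssim\ell^H$. Set

$$\rho_1=T/q_1\le\ell,\qquad \omega=\Lambda^4q_1^2/T\lesssim\ell^{H-1}.$$

Let $\mathcal X$ be spanned by the eigenvectors of $-A_B$ with eigenvalue below $\omega$. By Property D its dimension is $d\le C\ln\Lambda$. Decompose $y=x+z$, with $x\in\mathcal X$ and $z\perp\mathcal X$. On the convex domain $\Omega=\{|x|\le2R/3,\ |z|\le\rho_1\}$,

$$\big|\Phi(x+z)-\Phi(x)+\tfrac12z\cdot A_Bz\big|\le T.\tag{23}$$

We first treat the soft ball $\mathcal B=\{x\in\mathcal X:|x|\le2R/3\}$. For every $|y|\le R$,

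$$\Phi(x)\le\Phi(y)-\omega|z|^2/2+q_1|z|\le\Phi(y)+T.$$

Projecting the paths of Eq. (21) therefore joins each $x\in\mathcal B$ to $0$ within $\mathcal B$, with $\Phi\le\Phi(x)+3T$.

We convert these paths into a Poincaré inequality by the path method of Ref. [17], keeping track of the dimension. Let $\theta=T/[R(\omega R+q_1)]$, so that $1/\theta\lesssim1$. On $\mathcal B$, the potential changes by at most $T$ over a distance $\theta R$. Choose a $\theta R$-net containing $0$, with $P\le(3/\theta)^d$ points. Replace the path from each net point $x_0$ by a self-avoiding polygon on the net, with steps at most $3\theta R$ and with $\Phi\le\Phi(x_0)+O(T)$.

Move each $x\in\mathcal B$ within $\theta R$ of $x_0$ straight to $(1-\theta)x_0+\theta x$. Then follow $(1-\theta)x'+\theta x$ as $x'$ runs along the polygon, ending at $\theta x$. This route stays in $\mathcal B$, has length at most $2RP$, and keeps $\Phi\le\Phi(x)+O(T)$. At each stage its Jacobian with respect to $x$ is at least $\theta^d$. The Cauchy–Schwarz inequality and a sum over the net give, for any smooth $\varphi$,

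$$\int_{\mathcal B}|\varphi(x)-\varphi(\theta x)|^2e^{-\Phi/T}\le CR^2P^3\theta^{-d}\int_{\mathcal B}|\nabla\varphi|^2e^{-\Phi/T}.$$

We have $|\Phi|\le T$ on $\theta\mathcal B$ and $\Phi\ge-2T$ on $\mathcal B$. The Poincaré inequality for the uniform measure on a ball therefore controls the deviation of $\varphi(\theta x)$ from a constant, with coefficient $CR^2\theta^{-d}$. Altogether, the Gibbs measure on $\mathcal B$ has Poincaré constant at most $CR^2(3/\theta)^{4d}$.

The Gaussian measure in $z$, restricted to a ball, has Poincaré constant at most $T/\omega\le R^2$ [18]. A product measure has the larger of the two constants. By Eq. (23), passing to the Gibbs measure $\pi\propto e^{-\Phi/T}$ on $\Omega$ costs a bounded factor. The diffusion reflected in $\Omega$ thus has relaxation time

$$t_{\rm rel}\le CR^2(3/\theta)^{4d}/T\le\tau_*\,e^{C(\ln\Lambda)^2}.\tag{24}$$

### E. Recovery of the lag

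Measure time $t'$ from the start of the process $y$, and let $t_3=\Lambda^2/\omega\lesssim\tau_*$. Outside a negligible event, Duhamel's formula gives

$$|z(t')|\le Re^{-\omega t'}+q_1/\omega+\Lambda\sqrt{3nT/\omega}<\rho_1/2\qquad\text{for }t'\ge t_3.$$

So after $t_3$ the process stays inside $\Omega$ and coincides with the reflected diffusion.

We also need to bound its law at $t_3$. Compare it with the Gaussian process obtained by dropping $\Psi$. The Girsanov exponent has quadratic variation at most $q_1^2t_3/2T\le\Lambda^{-2}$, so the likelihood ratio is at most $e$ outside a negligible event.

For the Gaussian process, $x$ and $z$ are independent. The density of $x$ is at most $(\omega/T)^{d/2}$, and the law of $z$ differs from its stationary law by a negligible total variation. Since $-2T\le\Phi\le T/\theta$ on $\mathcal B$, Eq. (23) shows that the law of $y(t_3)$ is at most $e^{\Lambda^C}\pi$, up to negligible mass.

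At the final time, the spectral gap therefore gives, up to negligible terms,

$$\operatorname{Prob}(y_j>r/4)\le\pi(y_j>r/4)+\exp\Big[\Lambda^C-\frac{\Gamma\tau_*/2-t_3}{t_{\rm rel}}\Big].$$

The last term is negligible by Eq. (24) and the choice of $\Gamma$. In $\Omega$, the inequality $y_j>r/4$ implies $x_j>r/8$. Equation (22) then gives $\pi(y_j>r/4)\le C\theta^{-d}e^{-\Lambda^2}$, which is also negligible.

This proves the recovery step in the slow case. Equations (17) and (8) follow, and the theorem is proved. ∎

## IX. Summary

We have shown that temperature acts on the velocity of a pinned string as an extra force $T^{H/(1+H)}$, up to subpolynomial factors, at every disorder strength. Given the zero-temperature exponent, the rounding exponent exists and equals $\psi=\beta H/(1+H)$. For $H=2$ this is Middleton's relation. The resulting estimate $0.163\pm0.004$ lies close to the measurements of Refs. [3–5], and the theorem accounts for the independence of disorder strength reported in Ref. [4].

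The result has four limits:

* The zero-temperature power law and the value of $\beta$ are inputs to Eq. (10), though not to the theorem.
* Sizes may grow as any power of $1/T$, but we have not taken $L\to\infty$ before $T\to0$.
* The estimates are asymptotic and do not determine the logarithmic corrections proposed in Refs. [11,12].
* The pure cubic spline of Ref. [4] lacks the small-scale randomness used in Property B, so only Eq. (7) is proved for it.

Both inequalities do hold for that spline plus an independent, arbitrarily weak potential of our $H=2$ class. Equation (5) remains true for the sum, and Properties B and C otherwise use only lower bounds on variances. Removing this last perturbation remains open.
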